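\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\two}[1]{2^{\times #1}}
\newcommand{\wo}[1]{\mathtt{#1}}

\begin{document}

\title{On the number of Frobenius parabolic and seaweed subalgebras of $\mathrm{sl}_n(\Bbbk)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duflo and Yu proved that, for fixed $t$ and large $n$, the number of Frobenius standard seaweed subalgebras of $\mathrm{sl}_n(\Bbbk)$ with $n+1-t$ parts is a polynomial in $n$. They proved a similar result for parabolic subalgebras. We find the exact point from which these statements hold, and the dominant coefficients of the polynomials. We then let $t$ grow with $n$. We obtain an asymptotic formula which is uniform for $t\leqslant(1-\delta)n$, and the asymptotics of the logarithm when the number of parts is $o(n)$ and tends to infinity. The total number of Frobenius standard seaweed subalgebras is shown to be $C\lambda^n$, with an exponentially small relative error.
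\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

A composition $\ba$ of $n$ defines a standard parabolic subalgebra $\mathfrak p_{\ba}$ of $\mathrm{sl}_n(\Bbbk)$, made of block upper triangular matrices. A pair $(\ba^+\mid\ba^-)$ of compositions of $n$ defines a standard seaweed subalgebra, the intersection of $\mathfrak p_{\ba^+}$ with the transpose of $\mathfrak p_{\ba^-}$. A Lie algebra is \emph{Frobenius} if some linear form on it has zero stabilizer for the coadjoint action. Let $F_{n,p}$ be the number of compositions of $n$ with $p$ parts which define a Frobenius parabolic subalgebra. Let $\tF_{n,p}$ be the number of pairs, with $p$ parts in all, which define a Frobenius seaweed subalgebra.

Duflo and Yu \cite[Theorem 1.1]{DY} showed that for each $t\geqslant 0$ there are polynomials $P_t$, $P_{0,t}$, $P_{1,t}$ of degree $[t/2]$ such that
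\[
\tF_{n,n+1-t}=P_t(n),\qquad F_{2n+\varepsilon,n+1-t}=P_{\varepsilon,t}(n)\quad(\varepsilon=0,1)
\]
for $n$ large. They give no threshold, and $t$ has to stay fixed. At the other extreme, Delecroix \cite{De} fixed the number of parts and found the asymptotics on average over $n$. Archer, Geary and Laudone \cite{AGL} and Lu \cite{Lu} obtained rational generating functions for seaweeds with restricted part sizes. Lu also proved a central limit theorem for the index of a random seaweed, by decomposing it into direct summands. That decomposition does not apply to Frobenius seaweeds, which are indecomposable. The totals $\sum_p\tF_{n,p}$ are tabulated in \cite{OEIS}, and related questions are the subject of work by Elashvili, Jibladze and Zagier \cite{Ji}. We know of no earlier proof of an asymptotic formula for these totals, or for $\tF_{n,n+1-t}$ with both $t$ and $n-t$ unbounded.

Our first result is the sharp form of the theorem of Duflo and Yu.

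\begin{theorem}\label{exact}
Let $t\geqslant 0$ and $k=[t/2]$.
\begin{itemize}
\item[a)] We have $\tF_{n,n+1-t}=P_t(n)$ and $F_{2n,n+1-t}=P_{0,t}(n)$ for $n\geqslant 2t+3$. For $n=2t+2$, each polynomial exceeds the corresponding number by $2\binom{t+1}{3}$. The range is therefore optimal when $t\geqslant2$.
\item[b)] We have $F_{2n+1,n+1-t}=P_{1,t}(n)$ for $n\geqslant 2t+1$. If $t\geqslant1$, this fails for $n=2t$.
\item[c)] If $t$ is even, the three polynomials have dominant coefficient $2/k!$. If $t$ is odd, the dominant coefficients of $P_t$, $P_{0,t}$, $P_{1,t}$ are $(4k+8)/k!$, $(4k+12)/k!$, $(4k+6)/k!$ respectively.
\end{itemize}
\end{theorem}

Our main result removes the hypothesis that $t$ is fixed.

\begin{theorem}\label{main}
Let $f(n,t)$ denote one of the three families $\tF_{n,n+1-t}$, $F_{2n,n+1-t}$, $F_{2n+1,n+1-t}$. There are positive real analytic functions $\lambda$ and $C$ on $[0,\infty)$, with $\lambda$ the same for the three families, which have the following properties. The function $\alpha(u)=u\lambda'(u)/\lambda(u)$ increases from $0$ to $1$, the function $V(u)=u\alpha'(u)$ is positive for $u>0$, and:
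\begin{itemize}
\item[a)] Let $\delta>0$, and define $u$ by $\alpha(u)=t/n$. As $t\to\infty$, uniformly in the range $t\leqslant(1-\delta)n$,
\[
f(n,t)\sim\frac{C(u)\,\lambda(u)^n}{u^t\sqrt{2\pi nV(u)}}\Bigl(1+(-1)^te^{-\sqrt{2t^3/n}}\Bigr).
\]
\item[b)] For some $\eta>0$, we have $\sum_tf(n,t)=C(1)\lambda(1)^n\bigl(1+O(e^{-\eta n})\bigr)$.
\item[c)] Let $p=n+1-t$ and $L=\log(n/p)$. If $p$ and $L$ tend to infinity, then
\[
\log f(n,t)=pL\bigl(1+O(p^{-1/2}+L^{-1/2})\bigr).
\]
\end{itemize}
\end{theorem}

The last factor in a) shows that the parity of $t$ ceases to matter at the scale $t\asymp n^{1/3}$. The number $1/\lambda(u)$ is the positive root $x$ of $I(x,u)=1$, where $I=x+x^4u^2+2x^6u^3+\cdots$ is a series defined in Section~\ref{s:poly}. The values in \cite{OEIS} suggest that $\lambda(1)$ is close to $1.75$. In the range $p=o(n)$ we obtain only the logarithm of $f(n,t)$, and we do not know how slowly $p$ may grow in a). For bounded $p$ the numbers are arithmetic in nature: $\tF_{n,3}$ is twice Euler's function for $n\geqslant 2$ (see \cite{De}).

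The proofs rest on cutting the meander graph at certain separating vertices, which we call nodes. For fixed $t$, this is a local version of the decomposition along alternating words used in \cite{DY}. The main point is that Frobenius pairs without nodes are exponentially rare, whatever weight is given to the number of parts (Theorem~\ref{gap}). This plan is modelled on the theory of irreducible bridges and Kesten's pattern theorem for self-avoiding walks \cite{MS}. Our basic tool is Panyushev's reduction \cite{Pan}, see also \cite{CMW}. The states introduced below are close to the connectivity words of \cite{AGL} and to the automaton of \cite{Lu}.

Section~\ref{s:red} sets up reductions and states. Sections~\ref{s:poly} to~\ref{s:few} deal with seaweed subalgebras: we treat in turn the polynomials, the pairs without nodes, the asymptotic formula and the pairs with few parts. Parabolic subalgebras are treated in Section~\ref{s:par}.

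\section{Reductions and states of pairs of compositions}\label{s:red}

Let $\ba=(\ba^+\mid\ba^-)$ be a pair of compositions of $n$. We write $s(\ba)=n$ for its \emph{size} and $p(\ba)$ for its total number of parts. Inside a composition, $\two k$ stands for $k$ parts equal to $2$.

The compositions $\ba^+$ and $\ba^-$ divide the vertices $1,\dots,n$ into intervals, the \emph{upper} and \emph{lower blocks}. The \emph{gap} $i$ lies between the vertices $i$ and $i+1$. It is an upper (resp.\ lower) \emph{cut} if it separates two upper (resp.\ lower) blocks. The meander graph of $\ba$ has an arc for each two vertices exchanged by the reflection of a block. By \cite{DK}, the seaweed subalgebra of $\ba$ is Frobenius if and only if this graph is a path, possibly reduced to a point. We then call $\ba$ Frobenius, and we denote by $\cF$ the set of these pairs. The parabolic subalgebra $\mathfrak p_{\ba}$ of $\mathrm{sl}_N(\Bbbk)$ corresponds to the pair $(\ba\mid N)$.

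\begin{itemize}
\item[{\bf(Ob1)}] A Frobenius pair has exactly two odd parts, since the ends of the path are the middles of the odd blocks. No gap is a cut on both sides. We may thus code the pair by a word of length $n-1$, whose $i$-th letter is $+$, $-$ or $\wo0$ according as the gap $i$ is an upper cut, a lower cut or neither. This \emph{Frobenius word} has $p-2$ signs and $t=n+1-p$ zeros.
\item[{\bf(Ob2)}] Contracting the lower arcs of $(\ba\mid N)$ identifies $v$ with $N+1-v$. We call the result the \emph{folded graph}. It is a path if and only if the pair is Frobenius. It is disconnected if $i$ and $N-i$ are two distinct cuts. If $N/2$ is a cut, it is the graph of the pair formed by the first half of $\ba$ and the reversed second half.
\end{itemize}

Suppose that the two first parts of a pair are $a>b$, with $a$ on the upper side. Put $e=a-b$, write $b=me+d$ with $1\leqslant d\leqslant e$, and put $c=e-d$. The \emph{reduction} of \cite[Theorem 4.3]{Pan} is
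\[
(a,\bb^+\mid b,\bb^-)\longmapsto(c,d,\bb^+\mid\bb^-),
\]
where $c$ is omitted if it is zero. The same is done with the sides exchanged, or from the right end. The inverse maps are the operators $\sigma_m^\pm$ (when $c=0$) and $\tau_m^\pm$ (when $c>0$) of \cite{DY}. They are linear in the parts, with nonnegative coefficients. For example,
\[
\sigma_m^+(d,\bb^+\mid\bb^-)=\bigl((m+2)d,\bb^+\mid(m+1)d,\bb^-\bigr).
\]
We need the following graph-theoretic form of Panyushev's result.

\begin{lemma}\label{red}
In the graph formed by the upper block $[1,a]$ and the lower block $[1,b]$, every component is a path which meets $[b+1,a]$. Two vertices of $[b+1,a]$ are in the same component if and only if they are joined by an arc of the composition $(c,d)$ placed on this interval. In particular, a pair is Frobenius if and only if its reduction is.
\end{lemma}

\begin{proof}
The lower reflection followed by the upper one sends $v\leqslant b$ to $v+e$. So each vertex is connected to the vertex of $[b+1,a]$ in its class modulo $e$, and the latter has degree at most one. Modulo $e$, both reflections send $b+i$ to $b+(c+1-i)$. This is the involution defined by $(c,d)$.
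\end{proof}

A \emph{left half} is a pair of compositions with different sums, one of them possibly empty, drawn from a common left end. The vertices covered on one side only form its \emph{interface}, and their number is its \emph{width}. Reduce the half repeatedly, deleting the two first parts whenever they are equal, until one side is empty. What remains is a composition placed on the interface, the \emph{state} of the half. We regard it as a half with one empty side. Right halves and their states are defined symmetrically. An upper cut $i$ and a lower cut $j\neq i$ split a pair into a left half $X$ and a right half $Y$ with the same interface, and we then write the pair as $XY$. The first two observations below follow from Lemma~\ref{red}.

\begin{itemize}
\item[{\bf(Ob3)}] Two interface vertices are connected in the half if and only if they are joined by an arc of its state. These connections determine the state. No deletion occurs if and only if every component meets the interface, and we then call the half \emph{admissible}.
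\item[{\bf(Ob4)}] Let $\bc,\bc'$ be the states of $X,Y$. Then $XY$ is Frobenius if and only if $X,Y$ are admissible and $\bc\bc'$ is Frobenius. In that case $X\bc'$ and $\bc Y$ are Frobenius too.
\item[{\bf(Ob5)}] If all the odd parts of a half are equal to $1$, the same holds for its state. Indeed, for $a$ even, the parts $c,d$ are even if $b$ is even, and they are $a-2,1$ if $b=1$.
\end{itemize}

\begin{lemma}\label{pad}
Let $\bc$ be a composition with a part equal to $1$. On either side, $\bc$ is the state of an admissible left half whose first two gaps are cuts of opposite sides, and whose last block on the longer side strictly contains the interface.
\end{lemma}

\begin{proof}
Start from $(2\mid1)$ or $(1\mid2)$, whose state is $(1)$. Adding a block on the longer side appends a part to the state. Adding a block of twice the width on the shorter side reverses the state and moves it to the other side. Both operations preserve admissibility. Write $\bc=(\bc_1,1,\bc_2)$. We append $\bc_2$, reverse, append the reverse of $\bc_1$, and reverse again.
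\end{proof}

\section{On the polynomials $P_t$}\label{s:poly}

A \emph{node} of a word is a factor $+-$ or $-+$, and a word without nodes is \emph{plain}. If $w=w'w''$ is split in the middle of a node, the graph of $w$ is the union of the graphs of $w'$ and $w''$, which share one vertex. Hence $w$ is Frobenius if and only if $w'$ and $w''$ are.

Give a word of length $\ell$ with $t$ zeros the weight $x^\ell u^t$. We define $D$, $E-1$ and $I$ as the generating series of the nonempty plain Frobenius words which, respectively,
\begin{itemize}
\item begin and end with $\wo0$;
\item begin with $\wo0$ and end with $+$;
\item begin with $+$ and end with a sign.
\end{itemize}

\begin{proposition}\label{gf}
We have
\[
\Phi:=\sum_{n,t}\tF_{n,n+1-t}\,x^nu^t=x(D-1)+\frac{2xE^2}{1-I}.
\]
\end{proposition}

\begin{proof}
Reversing a word, or changing all its signs, preserves being Frobenius. Split a nonempty Frobenius word not counted by $D$ at all its nodes. Up to these symmetries, we get an optional piece counted by $E-1$, a sequence of pieces counted by $I$, and another optional piece counted by $E-1$. Conversely, for a nonempty sequence of such pieces there are exactly two choices of signs which make every junction a node. So $\Phi/x=1+D+2\bigl(E^2/(1-I)-1\bigr)$.
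\end{proof}

\begin{lemma}\label{deg}
The coefficients of $u^t$ in $D$ and $E$ are polynomials in $x$ of degree at most $2t+1$. For $t\geqslant1$, the coefficient of $u^t$ in $I$ has degree at most $2t$. Moreover,
\[
I=x+x^4u^2+2x^6u^3+O(u^4),\qquad E=1+(x^2+x^3)u+O(u^2).
\]
\end{lemma}

\begin{proof}
Consider a nonempty plain word with $t$ zeros. Let $q$ be its number of \emph{doubled letters}, that is, of factors $++$ or $--$. Let $b\in\{0,1,2\}$ be the number of its ends which are signs. Then
\begin{equation}\label{length}
\text{length}\leqslant 2t-1+b+q,\quad\text{with equality if and only if there is no factor }\wo{00}.
\end{equation}
The pair has $b+q$ parts equal to $1$, so $b+q\leqslant2$ by (Ob1). This gives the bound $2t+1$.

In a word counted by $I$, the only odd parts are the two at the ends. So $+$ occurs only at odd positions and $-$ only at even ones. Length $2t+1$ then forces the pair $(1,\two t,1\mid 2t+2)$, which is Frobenius only for $t=0$. For $1\leqslant t\leqslant3$ the remaining candidates are
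\[
{+}\wo{00}{-},\qquad{+}\wo{000}{+},\qquad{+}\wo0{+}\wo{00}{-},\qquad{+}\wo{00}{-}\wo0{-},
\]
and all but the second are Frobenius. For $E$ and $t=1$, the candidates $\wo0{+}$ and $\wo0{+}{+}$ are both Frobenius.
\end{proof}

In particular, the Frobenius words without zeros are the alternating ones.

\begin{lemma}\label{top}
\begin{itemize}
\item[a)] For $k,m\geqslant0$, the pair $(\two k,1,\two m,1\mid 2k+2m+2)$ is Frobenius if and only if $k\in\{m,m+1\}$.
\item[b)] The coefficient of $x^{2t+1}u^t$ is $0$ in $D$ and $t$ in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We use (Ob2). If $k\geqslant m+2$, the cuts $2k$ and $2m+2$ are distinct and symmetric. If $k<m$, so are $2k+1$ and $2m+1$. In the two other cases the middle gap is a cut, and folding gives an alternating word.

b) The words in question give equality in \eqref{length}, with $b+q=2$. Their signs occupy the even positions up to the first doubled letter. They then occupy the odd positions, up to the second doubled letter for $D$ and up to the end for $E$. There are no odd parts besides the two parts equal to $1$, so the signs at odd positions are all the same. We may take them to be $+$.

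Let $j$ be the position of the last $-$ before the first doubled letter, with $j=0$ if there is none. The upper cut $j+2$ and the lower cut $j$ define a left half, which is twice a half of width one without zeros. Reduction commutes with doubling. So this half is admissible if and only if the letters at positions $2,4,\dots,j$ alternate, and its state is then $(2)$. Thus $j$ determines the first $j$ letters, and deleting them does not affect whether the word is Frobenius.

For $D$, we do the same at the right end. We are left with a pair $(\two k,1,\two m,1,\two l\mid N)$ with $k,l\geqslant1$. It is not Frobenius, since $2$ and $N-2$ are cuts. For $E$, we are left with the pair in a), where $k\geqslant1$ and $k+m=t-j/2$. Each $j\in\{0,2,\dots,2t-2\}$ therefore gives exactly one Frobenius word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} for seaweed subalgebras]
Call degree of a rational function the degree of its numerator minus that of its denominator. By Lemma~\ref{deg} and the expansion
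\begin{equation}\label{expand}
\frac1{1-I}=\sum_{h\geqslant0}\frac{(I-x)^h}{(1-x)^{h+1}},
\end{equation}
the coefficient of $u^t$ in $1/(1-I)$ is a rational function with denominator $(1-x)^{k+1}$, where $k=[t/2]$. It is $1/(1-x)$ for $t=0$, and its degree is at most $2t-2$ for $t\geqslant1$.

Hence the coefficient of $u^t$ in $\Phi$ has the same denominator, and degree at most $2t+2$. Write it as the sum of a polynomial and a proper fraction. The coefficient of $x^n$ in the fraction is a polynomial function of $n\geqslant0$, which is $P_t(n)$. So the polynomial part is $\sum_n\bigl(\tF_{n,n+1-t}-P_t(n)\bigr)x^n$. By Lemma~\ref{top}, its coefficient of $x^{2t+2}$ is
\[
-2\sum_{i+j=t}ij=-2\binom{t+1}3.
\]

Finally, let $B=B_0(x)+B_1(x)u+\cdots$ have polynomial coefficients. By \eqref{expand}, the term in $n^k$ of the polynomial attached to the coefficient of $u^t$ in $B/(1-I)$ has coefficient
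\begin{equation}\label{lead}
\frac{B_0(1)}{k!}\quad\text{if }t=2k,\qquad\frac{2kB_0(1)+B_1(1)}{k!}\quad\text{if }t=2k+1.
\end{equation}
For $B=2xE^2$ we have $B_0(1)=2$ and $B_1(1)=8$.
\end{proof}

\begin{remark}
The formula $P_4=T^2+33T-138$ of \cite{DY} gives $P_4(10)=292$. The table in \cite{De} gives $\tF_{10,7}=272$. The difference is $2\binom53$, as it should be.
\end{remark}

\section{Properties of Frobenius words without nodes}\label{s:gap}

Fix $y>0$. In this section a pair has weight $z^{s(\ba)}y^{p(\ba)}$, and a word of length $\ell$ with $q$ signs has weight $z^\ell y^q$. The weights of a pair and of its word differ by the factor $zy^2$. For $z=xu$ and $y=1/u$, words have the same weight as in Section~\ref{s:poly}.

Let $G(z)$ be the total weight of $\cF$, and let $\rho$ be its radius of convergence. Then
\[
0<\rho<1.
\]
For the second inequality, note that $(1,2m\mid2m,1)$ reduces to $(2\mid1,1)$. So the words ${+}\wo0^{2m-2}{-}$ and all their products are Frobenius. The total weight of these products is infinite as soon as $y^2\sum_{m\geqslant1}z^{2m}\geqslant1$.

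We call a family \emph{negligible} if its total weight is finite for some $z>\rho$.

\begin{theorem}\label{gap}
For every $y>0$, the plain Frobenius words form a negligible family.
\end{theorem}

We first show that large parts are rare. This leads to a finite transfer matrix, whose irreducible blocks we then analyse.

\begin{lemma}\label{weights}
Let $0<z<\rho<z'<1$. There is $\kappa>0$ with the following property. For an integer $k$, set
\[
\omega_k(a)=yz^{a/2}\ \text{ if }a\leqslant k,\qquad\omega_k(a)=e^{-\kappa k}yz'^{\,a/2}\ \text{ if }a>k,
\]
and let $\omega_k(\ba)$ be the product of $\omega_k(a)$ over the parts of $\ba$. Then $\sum_{\ba\in\cF}\omega_k(\ba)<\infty$ for all large $k$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_k$ and $\theta=e^{-\kappa k}$. A part is \emph{long} if it exceeds $k$, and \emph{short} otherwise. A pair is \emph{exposed} if one of its two first parts is long. We sum only over Frobenius pairs of size at most $M$, and we shall obtain a bound independent of $M$. None of the operations below increases the size. The constants $C_i\geqslant1$ depend only on $y,z,z'$. Let $Z$ be the sum of $\omega$ over all these pairs, and $Z_0$ the sum over the exposed ones.

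\paragraph{Exposed pairs.}
Let $\ba$ be exposed, with first parts $a>b$, and let $\ba'$ be its reduction, with new parts $c,d$. We recover $\ba$ from $\ba'$, the side of $a$, the integer $b$, and the knowledge of whether $c=0$. We distinguish three kinds.
\begin{enumerate}
\item The part $b$ is short and $c$ is long. Then $(c,d)=(a-2b,b)$, so $\ba'$ and the side determine $\ba$. The pair $\ba'$ is exposed, and $\omega(\ba)\leqslant z'\omega(\ba')$.
\item The parts $b,c,d$ are long. Then $\ba'$ is exposed, and $\omega(\ba)=z'^{\,b}\omega(\ba')$ with $b>k$.
\item In all other cases $\ba'$ has fewer long parts than $\ba$, because $d\leqslant b$. Hence $\omega(\ba)\leqslant\theta\max(1,y)(z'/z)^kz'^{\,b}\omega(\ba')$.
\end{enumerate}
Let $Z_2$ and $Z_3$ be the sums over the second and third kinds. Consecutive reductions of the first kind take place on the same side, and they lead to a pair of the second or third kind. Therefore
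\[
Z_0\leqslant\frac2{1-z'}(Z_2+Z_3),\qquad Z_2\leqslant\frac{2z'^{\,k}}{1-z'}Z_0,\qquad Z_3\leqslant\theta C_1^kZ.
\]
For $k$ large, this gives $Z_0\leqslant\theta C_2^kZ$.

\paragraph{The other pairs.}
Pairs without long parts contribute at most $G(z)$. Suppose that $\ba$ has a long part but is not exposed. Let the leftmost long block begin at $i+1$, say on the upper side. The lower block containing $i$ also contains $i+1$. It is short, so it ends at some $j$ with $i<j<i+k$. Split $\ba=XY$ along the cuts $i$ and $j$, and let $\bc,\bc'$ be the states.

By (Ob4), $X\bc'$ is a Frobenius pair without long parts, and $\bc Y$ is an exposed Frobenius pair. Together with the side and the width $j-i$, they determine $\ba$. Moreover,
\[
\omega(\ba)=\frac{\omega(X\bc')\,\omega(\bc Y)}{\omega(\bc\bc')},\qquad\omega(\bc\bc')\geqslant z^k\min(1,y)^{2k}.
\]
It follows that $Z\leqslant G(z)+C_3^kZ_0\leqslant G(z)+\theta(C_2C_3)^kZ$. Taking $e^\kappa=2C_2C_3$, we get $Z\leqslant2G(z)$.
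\end{proof}

\begin{proposition}\label{long}
There is an integer $K$ such that the Frobenius pairs $\ba$ whose parts greater than $K$ have sum at least $s(\ba)/2$ form a negligible family.
\end{proposition}

\begin{proof}
Choose $z,z'$ as in Lemma~\ref{weights} with $z^{3/4}z'^{\,1/4}>\rho$. Then choose an integer $h$ such that $z_1=z^{3/4}z'^{\,1/4}e^{-4\kappa/h}>\rho$. Suppose that the lemma holds for $k\geqslant k_0$, and put $K=2^hk_0$.

Let $\ba$ be in the family, of size $n$, and let $L_k$ be its number of parts greater than $k$. As $k$ runs over $2k_0,4k_0,\dots,K$, the sum of the $kL_k$ is at most twice the sum of the parts, that is, $4n$. So $kL_k\leqslant4n/h$ for one of these $k$. For this $k$ we have $\omega_k(\ba)\geqslant z_1^ny^{p(\ba)}$. Summing over the $h$ values of $k$ proves the proposition.
\end{proof}

We fix this $K$. A \emph{crossing} of a Frobenius word is a factor ${+}\wo0^{d-1}{-}$ or ${-}\wo0^{d-1}{+}$ with $1\leqslant d\leqslant K$. Its two signs split the pair into halves of width $d$. The \emph{type} of the crossing consists of this factor and the two states. There are finitely many types. The crossings of width one are the nodes, and they have two types.

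A \emph{slab} from the type $\mu$ to the type $\nu$ is a factor of a Frobenius word which begins with a crossing of type $\mu$ and ends with a later crossing of type $\nu$. Its length, number of signs and weight are those of the word obtained by deleting the final crossing. Its blocks are those lying between the two interfaces. A \emph{link} is a slab which contains no other crossing. The \emph{head} of a word is its part up to the first crossing, and the \emph{tail} is its part from the last crossing on.

\begin{itemize}
\item[{\bf(Ob6)}] Let $w_0\gamma w_1$ and $w_0'\gamma w_1'$ be Frobenius words in which the crossing $\gamma$ has the same type. By (Ob3) and (Ob4), the word $w_0\gamma w_1'$ is Frobenius, and each of its crossings keeps its type. Hence slabs can be composed, and each slab is a product of links in a unique way.
\end{itemize}

\begin{lemma}\label{links}
The slabs have finite total weight for $z<\rho$. The links, the heads, the tails and the Frobenius words without crossings form negligible families.
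\end{lemma}

\begin{proof}
Replace the two halves outside a slab by their states. This gives a Frobenius pair $\bb$ which, together with the two types, determines the slab. Its size and number of parts differ by $O(K)$ from the length and number of signs of the slab. The first assertion follows.

If the slab is a link, all crossings of $\bb$ lie within distance $O(K)$ of its ends. Suppose that a vertex far from the ends lies in two blocks of size at most $K$. These blocks have no common end, so one of them has a cut of the other side in its interior. This produces a crossing near the vertex, which is impossible. So all but $O(K)$ vertices of $\bb$ lie in a block of size greater than $K$, and Proposition~\ref{long} applies to all but finitely many $\bb$. The same argument applies to the three other families.
\end{proof}

The next proof uses the action of the reflections on the gaps. This is the action on simple roots used by Joseph \cite{Jo} to compute the index.

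\begin{lemma}\label{periodic}
Let $W$ be a slab from $\mu$ to $\mu$. There is an integer $m$, with $1\leqslant m\leqslant K$, such that:
\begin{itemize}
\item[a)] The distances between the signs of $W$ are multiples of $m$. After division by $m$, the blocks of $W$ can be completed to a Frobenius pair by adding at each end a composition of an integer at most $K$.
\item[b)] If $m=1$, both states of $\mu$ have a part equal to $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Repeat $W$ in both directions to get a periodic system of blocks on $\mathbb Z$. By (Ob6), any number of consecutive periods occurs in a Frobenius pair. So there is no odd block and no cycle. In particular, no nonempty finite set of vertices is stable under both reflections.

\paragraph{Orbits of gaps.}
The reflection of a block acts on the gaps in its interior, and fixes one of them, its \emph{centre}. Start from a gap and apply upper and lower reflections alternately. In each of the two directions we can continue until we are stopped by a cut or a centre. This walk is reversible, and there are finitely many gaps modulo the period. So an orbit which stops in one direction stops in both.

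A finite orbit contains a cut, since otherwise the vertices adjacent to its gaps would form a finite stable set. Thus each centre is joined to a cut, and different centres are joined to different cuts. A period contains as many centres as cuts, one of each per block. Hence every cut is joined to a centre, and every finite orbit is a path from a cut to a centre.

\paragraph{Bunches.}
The gaps with finite orbit divide $\mathbb Z$ into intervals, which we call \emph{bunches}. Each bunch lies in one upper and one lower block, and the reflections send bunches to bunches. Consider the lengths of the two bunches adjacent to a gap with finite orbit. As an unordered pair, they are constant along the orbit. At the centre the two bunches are exchanged, so the two lengths are equal. Therefore all bunches have the same length $m$. This $m$ divides the distances between cuts, and in particular the width of $\mu$.

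Contract each bunch to a vertex. The new periodic system has even blocks and no cycle, and all its gaps have finite orbit. The two vertices adjacent to a gap are connected, as one sees by following the orbit to its centre. So the new graph is a single path, infinite in both directions.

\paragraph{States.}
Split the new system at a copy of the initial crossing of $W$. Each of the two infinite halves contains exactly one infinite ray. So in each half, one interface vertex lies on the ray, and the others are joined in pairs by finite paths. Truncate the halves far enough away to keep these finite paths, and fill the far ends with parts equal to $1$. The truncated halves have states $\be,\be'$ which record exactly these connections. Each state has one odd part, which equals $1$ by (Ob5).

Place $\be$ to the left and $\be'$ to the right of one period. The resulting graph comes from the infinite path by removing two rays and contracting some arcs, so it is a path. This proves a).

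If $m=1$, the states of $\mu$ are those of halves which contain arbitrarily many periods. They pair the interface vertices in the same way as $\be$ and $\be'$, so they are equal to $\be$ and $\be'$. This proves b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $T(z)$ be the matrix, indexed by types, whose entry $(\mu,\nu)$ is the total weight of the links from $\mu$ to $\nu$. By Lemma~\ref{links}, its entries converge beyond $\rho$, and $\sum_jT(z)^j$ converges for $z<\rho$. So $T(\rho)$ has spectral radius at most $1$.

Let $T'$ be the submatrix indexed by the types of width at least two. We claim that each irreducible diagonal block of $T'(\rho)$ has spectral radius less than $1$. Let $\mu$ be a type in such a block.

Suppose first that both states of $\mu$ have a part equal to $1$. Lemma~\ref{pad}, its mirror image and (Ob4) give a Frobenius word in which a crossing of type $\mu$ lies between two nodes. Alternating words connect the two types of nodes to each other. So our block is a proper principal submatrix of an irreducible block of $T(\rho)$. By the Perron--Frobenius theorem, its spectral radius is less than $1$.

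Otherwise, every slab from $\mu$ to $\mu$ has $m\geqslant2$ in Lemma~\ref{periodic}. By part a) of that lemma, the total weight of these slabs is at most a constant times $\sum_{m=2}^KG(\rho^m)$ at $z=\rho$. This is finite because $\rho<1$. So $\sum_j(T'(\rho)^j)_{\mu\mu}$ converges, and the claim follows in this case too.

By continuity, $\sum_jT'(z)^j$ converges for some $z>\rho$. A plain Frobenius word either has no crossing, or consists of a head, a product of links counted by $T'$, and a tail. We conclude by Lemma~\ref{links}.
\end{proof}

\section{On the growth of $\tF_{n,n+1-t}$ with respect to $n$ and $t$}\label{s:asy}

For $u>0$, let $1/\lambda(u)$ be the radius of convergence of $\Phi(\cdot,u)$, and put $\lambda(0)=1$. Thus $\lambda(u)=u/\rho$ for $y=1/u$. Since $\rho<1$ and the words of length $\ell$ have total weight $x^\ell(u+2)^\ell$, we have $u<\lambda(u)\leqslant u+2$.

We call a series in $x,u$ \emph{tame} if, for every $u_0\geqslant0$, it converges absolutely at some point with $x>1/\lambda(u_0)$ and $u>u_0$. The series $D$, $E$, $I$ are tame. For $u_0>0$, this follows from Theorem~\ref{gap}, because the exponent of $u$ never exceeds that of $x$. For $u_0=0$, it follows from Lemma~\ref{deg}, because there are at most $3^{2t+2}$ words of length at most $2t+1$.

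Proposition~\ref{gf} now forces
\[
I\bigl(1/\lambda(u),u\bigr)=1.
\]
Indeed, if the left side were smaller than $1$, then $\Phi$ would converge beyond $1/\lambda(u)$, and if it were larger, $\Phi$ would diverge earlier. By the implicit function theorem, $\lambda$ is analytic in a complex neighbourhood of $[0,\infty)$. Put $\psi=\log\lambda$. Lemma~\ref{deg} gives
\begin{equation}\label{psi}
\psi(u)=u^2+2u^3+O(u^4).
\end{equation}

For $u>0$, the terms of $I(1/\lambda(u),u)$ define a probability law on the pairs of exponents $(\ell,t)$. Differentiating twice with respect to $\log u$, we find $V(u)\,\mathbb E[\ell]=\mathbb E[(t-\alpha(u)\ell)^2]$. This is positive, since both $(1,0)$ and $(4,2)$ occur. So $\alpha$ is increasing. It starts at $0$, and it tends to $1$ because $u<\lambda(u)\leqslant u+2$.

The next proposition, applied to Proposition~\ref{gf}, proves parts a) and b) of Theorem~\ref{main} for seaweed subalgebras. When $t/n$ stays away from $0$, its proof is the usual saddle point argument \cite[Chapter IX]{FS}. When $t/n$ tends to $0$, a second saddle point contributes.

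\begin{proposition}\label{saddle}
Let $A,B$ be tame series, where $B$ has nonnegative coefficients and $B(1,0)>0$. Then the coefficients $f(n,t)$ of $x^nu^t$ in $A+B/(1-I)$ satisfy parts a) and b) of Theorem~\ref{main}, with
\[
C(u)=\frac{\lambda(u)\,B(1/\lambda(u),u)}{\partial_xI(1/\lambda(u),u)}.
\]
\end{proposition}

\begin{proof}
Put $f_n(u)=\sum_tf(n,t)u^t$ and $g_n(u)=C(u)\lambda(u)^n$. Let $u_0\geqslant0$. The series $I$ has nonnegative coefficients and contains the terms $x$, $x^4u^2$, $2x^6u^3$. By the case of equality in the triangle inequality, the only zero of $1-I$ with $|x|\leqslant1/\lambda(u_0)$ and $|u|=u_0$ is $(1/\lambda(u_0),u_0)$. It is simple as a zero in $x$. Rouch\'e's theorem and the residue theorem give
\begin{equation}\label{near}
f_n(u)=g_n(u)+O\bigl(e^{-\eta n}\lambda(u_0)^n\bigr)
\end{equation}
in a complex neighbourhood of $u_0$, for some $\eta>0$. Taking $u=u_0=1$ proves b). If $u_0>0$ and $\theta_0>0$, compactness also gives, for some $\eta>0$,
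\begin{equation}\label{far}
f_n(re^{i\theta})=O\bigl(e^{-\eta n}\lambda(u_0)^n\bigr)\qquad(r\text{ near }u_0,\ \theta_0\leqslant|\theta|\leqslant\pi).
\end{equation}

To prove a), write $r$ for the solution of $\alpha(r)=t/n$, and $V$ for $V(r)$. Then $r$ is bounded, so it suffices to treat sequences $(n,t)$ along which $t\to\infty$ and $r\to u_0$. We put $u=re^{i\theta}$ and $\theta=\xi/\sqrt{nV}$. For small $\theta$, we have
\[
\psi(u)=\psi(r)+i\theta t/n-V\theta^2/2+O(r^2|\theta|^3),
\]
and $V\asymp r^2$, $nV\asymp t$. Hence, for fixed $\xi$,
\begin{equation}\label{gauss}
g_n(u)e^{-it\theta}/g_n(r)\longrightarrow e^{-\xi^2/2}.
\end{equation}

\paragraph{The case $u_0>0$.}
For $\theta_0$ small, the left side of \eqref{gauss} is $O(e^{-\xi^2/4})$ when $|\theta|\leqslant\theta_0$. Cauchy's formula, \eqref{near}, \eqref{far} and dominated convergence give $f(n,t)\sim g_n(r)r^{-t}/\sqrt{2\pi nV}$. The last factor in a) tends to $1$, so a) holds.

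\paragraph{The case $u_0=0$.}
By \eqref{near} and Cauchy's estimate on a fixed circle of radius $r_0$, replacing $f_n$ by $g_n$ changes the coefficient of $u^t$ by $O(e^{-\eta n}r_0^{-t})$. This can be ignored, because the right side of a) is at least a constant times $r^{-t}/n$. The coefficient of $u^t$ in $g_n$ is
\[
\frac{r^{-t}}{2\pi}\int_{-\pi/2}^{\pi/2}\bigl(g_n(u)+(-1)^tg_n(-u)\bigr)e^{-it\theta}\,d\theta.
\]
For $|\theta|\leqslant\pi/2$ and $r$ small, \eqref{psi} gives
\[
\operatorname{Re}\psi(\pm u)-\psi(\pm r)=-2r^2\sin^2\theta+O(r^3\theta^2)\leqslant-r^2\theta^2/2.
\]
So $g_n(\pm u)/g_n(\pm r)=O(e^{-c\xi^2})$ on the whole arc, for some $c>0$.

Put $\Delta_0=\sqrt{2t^3/n}$. Since $t\sim2nr^2$, we have $\Delta_0\sim4nr^3$ and $nr^2\to\infty$. By \eqref{psi}, we can write $g_n(-u)=g_n(u)e^{-\Delta(u)}$, where
\[
\Delta(u)=4nu^3\bigl(1+O(r^2)\bigr)+O(r)=\Delta_0e^{3i\theta}\bigl(1+o(1)\bigr)
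\]
uniformly on the arc. Passing to a subsequence, we may assume that $\Delta_0$ tends to infinity or is bounded. In the first case $g_n(-r)/g_n(r)\to0$, so the term $g_n(-u)$ can be dropped. In the second case, the ratio
\[
\frac{1+(-1)^te^{-\Delta(u)}}{1+(-1)^te^{-\Delta_0}}
\]
is bounded on the arc, and it tends to $1$ for fixed $\xi$. In both cases a) follows from \eqref{gauss} by dominated convergence.
\end{proof}

\begin{remark}
Apply \eqref{near} at $u_0=1$ to characteristic functions. It shows that the number of parts of a uniformly chosen Frobenius pair of size $n$ is asymptotically normal, with mean $(1-\alpha(1))n$ and variance $V(1)n$.
\end{remark}

\section{Frobenius pairs with few parts}\label{s:few}

We first turn arbitrary pairs into Frobenius pairs, losing little information.

\begin{lemma}\label{repair}
Let $2\leqslant k\leqslant M$. There are at least $\binom{2M-2}{k-2}/(2^kM)$ Frobenius pairs with $k$ parts and size at most $2^kM$.
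\end{lemma}

\begin{proof}
For every pair $\ba$, we define a Frobenius pair $R(\ba)$ with the same number of parts on each side, such that $R(\ba)\leqslant2^{p(\ba)}\ba$ part by part. We use induction on $s(\ba)+p(\ba)$.
\begin{enumerate}
\item If $\ba=(a\mid a)$, put $R(\ba)=(1\mid1)$.
\item If the first parts of $\ba$ differ, then $\ba=\eta(\bb)$, where $\bb$ is the reduction of $\ba$ and $\eta$ is some $\sigma_m^\pm$ or $\tau_m^\pm$. Put $R(\ba)=\eta R(\bb)$.
\item If $\ba=(a,\bb^+\mid a,\bb^-)$ with $\bb^\pm$ nonempty, let $\bb'=(1,\bb^+\mid b_1^-+1,b_2^-,\dots)$. Put $R(\ba)=\sigma_{a-1}^+R(\bb')$.
\end{enumerate}
The operators are linear with nonnegative coefficients, so the inequality is preserved in the second case. In the third case it is preserved because $p(\bb')=p(\ba)-1$ and
\[
\sigma_{a-1}^+(\bb')=(a+1,\bb^+\mid a,b_1^-+1,b_2^-,\dots)\leqslant2\ba.
\]

Now let $\ba$ be one of the $\binom{2M-2}{k-2}$ pairs of size $M$ with $k$ parts. Reducing $R(\ba)$ step by step recovers the sequence of operators used, and $k-2$ of these are of type $\sigma$. To recover $\ba$, it is enough to know which of these came from the third rule, and the last pair $(a\mid a)$ reached. The size never increases in the recursion, so $a\leqslant M$. Hence the fibres of $R$ have at most $2^kM$ elements.
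\end{proof}

A \emph{bridge} is a Frobenius word which begins and ends with a sign. A product of bridges is a bridge, provided we change the signs of the factors so that each junction is a node. Let $b(\ell,q)$ be the number of bridges of length $\ell$ with $q$ signs.

\begin{proposition}\label{bridges}
Let $L=\log(\ell/q)$. If $q$ and $L$ tend to infinity, then
\[
\log b(\ell,q)\geqslant qL\bigl(1-O(q^{-1/2}+L^{-1/2})\bigr).
\]
\end{proposition}

\begin{proof}
Let $\ba$ be a Frobenius pair of size $s$ with $k$ parts. The graph of $2\ba$ is a single cycle, which runs along both sides of the path of $\ba$. Let $\bc$ be $2\ba^+$ followed by the reverse of $2\ba^-$. By (Ob2), the graph of $(\bc\mid4s)$ is also a single cycle. Deleting its outermost lower arc gives the Frobenius pair $(\bc\mid1,4s-2,1)$. Its word is a bridge of length $4s-1$ with $k+1$ signs, which begins with $-$ and determines $\ba$.

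Take $k=[\min(q,L)^{1/2}]$ and $M=[\ell/(2^{k+2}q)]$, so that $\log M=L-O(k)$. By Lemma~\ref{repair} and the pigeonhole principle, there is a length $\ell_0\leqslant\ell/q$ for which this construction gives at least
\[
\frac1{4^kM^2}\binom{2M-2}{k-2}\geqslant\exp\bigl((k-4)L-O(k^2)\bigr)=\exp\bigl((k+1)L(1-O(1/k))\bigr)
\]
bridges. Form all products of $h=[(q-5)/(k+1)]$ of them. These products have length at most $\ell/2$.

It remains to append a fixed bridge, with $q'$ signs and length $\ell'$, where $5\leqslant q'\leqslant q$ and $\ell'\geqslant\ell/2\geqslant q'+2$. Such a bridge exists: take the product of a suitable ${+}\wo0^{2m-2}{-}$, one of the words ${+}{-}{+}$ and ${+}\wo0{+}\wo{00}{-}$, and $q'-5$ single signs. Since $h(k+1)=q(1-O(1/k))$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} c) for seaweed subalgebras]
We have
\[
b(n-1,p-2)\leqslant\tF_{n,p}\leqslant\binom{2n-2}{p-2}\leqslant(2en/p)^p,
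\]
and we apply Proposition~\ref{bridges}.
\end{proof}

\section{Frobenius parabolic subalgebras in $\mathrm{sl}_n(\Bbbk)$}\label{s:par}

Let $\ba$ be a composition of $N=2n+\varepsilon$ with $n\geqslant1$, such that $(\ba\mid N)$ is Frobenius. By (Ob1), $\ba$ has $2-\varepsilon$ odd parts. If $\varepsilon=0$ and the gap $n$ is a cut, then (Ob2) identifies $\ba$ with a Frobenius pair of size $n$ which has the same number of parts. These compositions are counted by $\Phi$.

In the other cases, we code $\ba$ by its \emph{folded word}, of length $n$. The $i$-th letter is $+$ if $i$ is a cut, $-$ if $N-i$ is a cut, and $\wo0$ otherwise. This is well defined by (Ob2). The word has $n+1-p(\ba)$ zeros, and it ends with $\wo0$ if $\varepsilon=0$. Changing all signs amounts to reversing $\ba$.

Split a folded word as $w'w''$ in the middle of a node. The folded graph is then the union of the meander graph of $w'$ and the folded graph of $w''$, which share one vertex. Also, if $\varepsilon=1$ and a word ends with a sign, its folded graph is its meander graph.

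Let $D_\varepsilon$ be the series of the plain Frobenius folded words which begin and end with $\wo0$. Let $R_\varepsilon-\varepsilon$ be the series of those which begin with $+$ and end with $\wo0$. Splitting at all nodes, as in Proposition~\ref{gf}, gives
\begin{align}
\sum_{n\geqslant1,\,t}F_{2n,n+1-t}\,x^nu^t&=\Phi+D_0+\frac{2ER_0}{1-I},\label{even}\\
\sum_{n\geqslant1,\,t}F_{2n+1,n+1-t}\,x^nu^t&=D_1-2+\frac{2ER_1}{1-I}.\label{odd}
\end{align}

\begin{lemma}\label{pdeg}
\begin{itemize}
\item[a)] The coefficients of $u^t$ in $D_\varepsilon$ and $R_\varepsilon$ have degree at most $2t+1-\varepsilon$. Moreover, $R_0=(x^2+x^3)u+O(u^2)$ and $R_1=1+x^2u+O(u^2)$.
\item[b)] For $t\geqslant1$, the coefficient of $x^{2t}u^t$ in $D_1$ is $2(t-1)$.
\item[c)] The series $D_\varepsilon$ and $R_\varepsilon$ are tame.
\end{itemize}
\end{lemma}

\begin{proof}
a) An initial sign and each doubled letter give a part equal to $1$. So $b+q\leqslant2-\varepsilon$ in \eqref{length}. The terms in $u$ come from the compositions $(1,3)$, $(1,1,4)$ and $(1,4)$.

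b) These words have one doubled letter and no factor $\wo{00}$. We count those in which the doubled letter is $++$, and multiply by $2$. The later signs are at odd positions. They are all $+$, since a $-$ would give an even cut to the right of the only odd part.

Define $j$ as in the proof of Lemma~\ref{top}, so that $j\in\{0,2,\dots,2t-4\}$. As there, $j$ determines the first $j$ letters, and we may delete them. We are left with the composition
\[
(\two k,1,\two m,e+3),\qquad k\geqslant1,\quad e=2k+2m+1=2t-j-1.
\]
One reduction from the right gives the pair $(\two k,1,\two m\mid3,e-3)$. For $k=1$, it is Frobenius if and only if $m=0$. For $k\geqslant2$, two reductions from the left give $(1,\two{(k-2)},1,\two m\mid e-3)$. By Lemma~\ref{top} a), this is Frobenius if and only if $k-m\in\{1,2\}$. So each $j$ gives exactly one word.

c) At $u_0=0$ this follows from a). Let $u_0>0$, and use the weights of Section~\ref{s:gap} with $y=1/u_0$. Consider a plain Frobenius folded word of length $n$. Let $i$ and $j$ be the positions of its last $+$ and its last $-$, taken to be $0$ if there is none. They are different, since $(N\mid N)$ is not Frobenius. By symmetry, assume that $i>j$.

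Apply Lemma~\ref{red} to the upper block $[i+1,N-j]$ and to the lower arcs inside $[i+1,N-i]$. Then fold the remaining vertices. We obtain a Frobenius pair of size $i\leqslant n$. Its word consists of the first $i-1$ letters of the folded word, with at most one $\wo0$ changed to $-$. Together with $n$ and $j$, it determines the folded word.

The new word has at most two nodes, so it is a product of at most three plain Frobenius words. By Theorem~\ref{gap}, these products form a negligible family. Hence there is $z\in(\rho,1)$ such that the sum of $y^{\text{number of signs}}$ over our folded words of length $n$ is $O(n^2z^{-n})$. This proves c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} for parabolic subalgebras]
We argue as in Section~\ref{s:poly}, using \eqref{expand} and Lemma~\ref{pdeg}.

In \eqref{even}, the coefficient of $u^t$ in $D_0+2ER_0/(1-I)$ has degree at most $2t+1$. So part a) for $P_{0,t}$ follows from part a) for $P_t$.

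In \eqref{odd}, the coefficient of $u^t$ has degree at most $2t$. Let $r_j$ be the coefficient of $x^{2j}u^j$ in $R_1$, so that $r_j\geqslant0$ and $r_0=1$. For $t\geqslant1$, the coefficient of $x^{2t}$ in the polynomial part is
\[
2(t-1)-2\sum_{i+j=t}i\,r_j\leqslant-2.
\]
This proves b).

For c), apply \eqref{lead} to $B=2E(xE+R_0)$ and to $B=2ER_1$. In both cases $B_0(1)=2$, while $B_1(1)$ is $12$ and $6$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for parabolic subalgebras]
By Lemma~\ref{pdeg} c), Proposition~\ref{saddle} applies to \eqref{even} and \eqref{odd}, with the two series $B$ just used. This gives a) and b). For c), we have
\[
F_{2n,p}\geqslant\tF_{n,p},\qquad F_{2n+1,p}\geqslant b(n,p-1),\qquad F_{2n+\varepsilon,p}\leqslant\binom{2n}{p-1},
\]
and we conclude by Proposition~\ref{bridges}.
\end{proof}

\begin{thebibliography}{OEIS}

\bibitem[AGL]{AGL} K. Archer, A. Geary and R. P. Laudone, \emph{Seaweed algebras with restricted part sizes}, arXiv:2512.05890.

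\bibitem[CMW]{CMW} V. Coll, C. Magnant and H. Wang, \emph{The signature of a meander}, arXiv:1206.2705.

\bibitem[De]{De} V. Delecroix, \emph{Asymptotics of lieanders with fixed composition sizes}, arXiv:1812.03912.

\bibitem[DK]{DK} V. Dergachev and A. Kirillov, \emph{Index of Lie algebras of seaweed type}, J. Lie Theory 10 (2000), 331--343.

\bibitem[DY]{DY} M. Duflo and R. W. T. Yu, \emph{On compositions associated to Frobenius parabolic and seaweed subalgebras of $\mathrm{sl}_n(\Bbbk)$}, J. Lie Theory 25 (2015), 1191--1213.

\bibitem[FS]{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem[Ji]{Ji} M. Jibladze, \emph{Questions in combinatorics arising from the index of certain series of Lie algebras}, talk on joint work with A. Elashvili and D. Zagier, Jena, June 2023.

\bibitem[Jo]{Jo} A. Joseph, \emph{On semi-invariants and index for biparabolic (seaweed) algebras, I}, J. Algebra 305 (2006), 487--515.

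\bibitem[Lu]{Lu} M. Lu, \emph{Combinatorics of seaweed meanders}, arXiv:2610.25547.

\bibitem[MS]{MS} N. Madras and G. Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, entry A230439.

\bibitem[Pan]{Pan} D. Panyushev, \emph{Inductive formulas for the index of seaweed Lie algebras}, Mosc. Math. J. 1 (2001), 221--241.

\end{thebibliography}

\end{document}
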